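\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\Immse}{I_{\mathrm{MMSE}}}
\newcommand{\Isl}{I_{\mathrm{SL}}}
\newcommand{\Iach}{\mathcal{I}}
\newcommand{\LE}{\mathsf{SNR}_{\mathrm{LE}}}
\newcommand{\DFE}{\mathsf{SNR}_{\mathrm{DFE}}}

\begin{document}
\title{A Sharp SNR Threshold for the Shamai-Laroia Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shamai and Laroia conjectured that, on the intersymbol interference (ISI) channel, the mutual information at the output of the MMSE-DFE does not increase when the residual ISI is replaced by Gaussian noise. Carmon and Shamai showed that this is false at sufficiently low SNR. We locate the SNR at which the conjecture becomes true for BPSK inputs. It holds on every channel whose unbiased linear-equalizer SNR is at least $\gamma^*=1.451\ldots$ ($1.62$ dB), and at every smaller value it fails on some channel. The same constant is the exact threshold for the unbiased DFE SNR on two-tap channels, and on channels where the DFE gains at most a factor $1.4$ over the linear equalizer. When the unbiased DFE SNR is at least $8$, the conjecture holds on all channels. A channel-independent threshold is also established for every PAM input. The proofs use a mismatched lower bound on mutual information and the location of the zeros of the moment generating function of the interference.
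\end{abstract}

\section{Introduction and preliminaries}

Consider the real discrete-time ISI channel
\begin{equation}
y_k=\sum_{l=0}^{L-1}h_lx_{k-l}+n_k .
\end{equation}
The inputs are i.i.d.\ with zero mean and power $P_x$, and the noise is white and Gaussian with variance $N_0$. We write $H(\theta)=\sum_lh_le^{-il\theta}$ for the transfer function and $\Iach$ for the information rate. Logarithms are natural.

The biased MMSE linear equalizer and the biased MMSE decision-feedback equalizer (DFE) have output SNRs \cite{cioffi}
\begin{equation}
\LE=\left[\int_{-\pi}^{\pi}\frac{d\theta/2\pi}{1+\frac{P_x}{N_0}|H(\theta)|^2}\right]^{-1},\qquad
\DFE=\exp\int_{-\pi}^{\pi}\log\Big(1+\frac{P_x}{N_0}|H(\theta)|^2\Big)\frac{d\theta}{2\pi}.
\end{equation}
The unbiased SNRs are smaller by one. After the past inputs are cancelled, the unbiased MMSE-DFE outputs
\[
z_0=x_0+\sum_{k\ge1}\hat\alpha_kx_k+\hat m,
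\]
where $\hat m$ is Gaussian and independent of the inputs. Shamai and Laroia \cite{sl} showed that $\Iach\ge\Immse\triangleq I(x_0;z_0)$. Let $\Isl$ be the mutual information obtained when $z_0-x_0$ is replaced by a Gaussian variable of equal variance. The Shamai-Laroia conjecture (SLC) is the inequality
\begin{equation}\label{slc}
\Immse\ge\Isl .
\end{equation}

Except in Section \ref{sec:pam} we take $P_x=1$. Put $\gamma=\DFE-1$ and $c_k=\gamma\hat\alpha_k$, and rescale the output as
\begin{equation}
U=\gamma z_0=\gamma x_0+V,\qquad V=\sum_{k\ge1}c_kx_k+\gamma\hat m .
\end{equation}
Then $V$ has variance $\gamma=b+v$, where by the Appendix of \cite{cs},
\begin{equation}\label{bv}
b\triangleq\sum_kc_k^2=\frac{\DFE}{\LE}-1,\qquad
v\triangleq\gamma^2E\hat m^2=\DFE\Big(1-\frac1{\LE}\Big)\ge\LE-1 .
\end{equation}
We have $b=0$ exactly when $|H|$ is constant, and then \eqref{slc} is an equality. Throughout, $S_n=\sum_kc_k^n$, and $G\sim\mathcal N(0,\gamma)$ is independent of the inputs. Thus $\Isl=I(x_0;\gamma x_0+G)$.

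Gaussian noise is not the worst noise for binary inputs \cite{sv}, so \eqref{slc} does not follow from a general extremal principle. Abbe and Zheng \cite{az} disproved the ``strong'' SLC, in which the coefficients are arbitrary, using a near-Gaussian input. The original conjecture was disproved in \cite{csw,cs}. Theorem 1 of \cite{cs} states that, for an input with zero skewness and nonzero excess kurtosis, $\Immse<\Isl$ on every channel with ISI once the SNR is sufficiently low. It does not say how far this failure extends. Simulations in \cite{cs}, with two inputs of high kurtosis, found failure over the entire SNR range.

The positive results of \cite{cs} concern the weakened bound $\Iach\ge\Isl$. It is proved there above an SNR that depends on the channel, and the journal version adds two sufficient conditions for it. Closest to our method is the work of Jeong and Moon \cite{jm}. They introduced the mismatched lower bound on $\Immse$ that we start from, and observed numerically that it exceeds $\Isl$ at high SNR on several channels.

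This paper finds where the failure ends. We first expand $\Immse-\Isl$ for weak ISI at an arbitrary fixed SNR. For BPSK the leading coefficient changes sign exactly once, at the root $\gamma^*=1.451\ldots$ of
\begin{equation}\label{star}
\int_0^\infty\frac{(1-3\omega^2)\,e^{-\gamma\omega^2/2}}{\cosh(\pi\omega/2)}\,d\omega=0 .
\end{equation}
At this SNR, $\Isl\approx0.61$ bit.

Our main result, Theorem \ref{thm:main}, shows that $\gamma^*$ governs channels with arbitrary ISI as well. For BPSK and $a>0$,
\[
\text{the SLC holds on every channel with }\LE-1=a\quad\Longleftrightarrow\quad a\ge\gamma^* .
\]
In terms of the DFE SNR, we prove that the exact threshold is again $\gamma^*$ on a class of channels that includes all two-tap channels, and that $\gamma\ge8$ suffices on every channel. We do not decide whether $\gamma\ge\gamma^*$ alone suffices on every channel. Finally, we prove the SLC for all PAM inputs above a threshold that does not depend on the channel. Each positive result also gives $\Iach\ge\Isl$.

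Section \ref{sec:weak} contains the weak-ISI expansion. Section \ref{sec:bpsk} establishes the threshold for BPSK, Section \ref{sec:pam} treats PAM, and Section \ref{sec:conc} concludes. The proofs use the numerical values of a few explicit one-dimensional integrals, which are listed in the Appendix.

\section{Weak-ISI analysis of the Shamai-Laroia approximation}\label{sec:weak}

Let the input have a finite alphabet and law $p_X$. Define
\[
\Lambda(u)=\log E e^{x_0u-\gamma x_0^2/2},\qquad
\Delta=E\Lambda(\gamma x_0+V)-E\Lambda(\gamma x_0+G).
\]
The left inequality below is the mismatched bound of \cite{jm}.

\begin{lem}\label{lem:mis}
$-\Delta\le\Immse-\Isl\le-\Delta+D(V\|G)$.
\end{lem}
\begin{IEEEproof}
Under Gaussian noise, the posterior of the input is $p_G(x|u)=p_X(x)e^{xu-\gamma x^2/2-\Lambda(u)}$. Hence
\[
I(x_0;U)=\tfrac{\gamma}{2}Ex_0^2-E\Lambda(U)+E\,D\big(p(\cdot|U)\,\|\,p_G(\cdot|U)\big).
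\]
The last term is nonnegative and vanishes when $V=G$. By the chain rule it is at most the divergence between the joint laws of $(x_0,\gamma x_0+V)$ and $(x_0,\gamma x_0+G)$, which is $D(V\|G)$.
\end{IEEEproof}

For $n\ge1$, $\Lambda^{(n)}(u)$ is the $n$th cumulant of $p_G(\cdot|u)$, and is therefore bounded. Let $\kappa_x=Ex_0^4-3$, and let
\[
K_x(\gamma)=E\Lambda^{(4)}(\gamma x_0+G)
\]
be the average fourth cumulant of the posterior.

\begin{thm}\label{thm:weak}
For a finite-alphabet input with $Ex_0^3=0$, as $b\to0$,
\begin{equation}\label{weak}
\Immse-\Isl=-\frac{S_4}{24}\Big(\kappa_xK_x(\gamma)+O(\sqrt b)\Big).
\end{equation}
The error term is uniform over channels with $\gamma$ in a compact subset of $(0,\infty)$.
\end{thm}
\begin{IEEEproof}
We use Lindeberg's method, replacing the terms $c_kx_k$ one at a time by Gaussian variables of equal variance. The first three moments agree, so the $k$th replacement contributes
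\[
\tfrac1{24}\kappa_xc_k^4\,E\Lambda^{(4)}(Y_k)+O(|c_k|^5)
\]
to $\Delta$. Here $Y_k$ is the sum of $\gamma x_0+\gamma\hat m$ and a zero-mean variable of variance at most $b$. Since $\Lambda^{(5)}$ is bounded, $E\Lambda^{(4)}(Y_k)=K_x(\gamma)+O(\sqrt b)$. Thus $-\Delta$ has the expansion \eqref{weak}. As $S_4\le b^2$, it remains to prove $D(V\|G)=O(S_4^2)$.

For a constant $A$ depending on the input, the function $\vartheta(z)=Ee^{zx_0-z^2/2}$ satisfies
\[
|\vartheta(z)|\le e^{A|z|^2},\qquad|\vartheta(z)-1|\le A|z|^4e^{A|z|^2}\qquad(z\in\mathbb C).
\]
Therefore $\Theta(z)=Ee^{zV-\gamma z^2/2}=\prod_k\vartheta(c_kz)$ satisfies $|\Theta(z)-1|\le AS_4|z|^4e^{Ab|z|^2}$.

Write $\Theta(z/\sqrt\gamma)=\sum_na_nz^n/n!$. The $a_n$ are the expected Hermite polynomials of $V/\sqrt\gamma$. Let $\xi$ be a standard complex Gaussian variable, so that $E|\xi|^{2n}=n!$. Parseval's identity gives
\[
D(V\|G)\le\chi^2(V\|G)=\sum_{n\ge1}\frac{a_n^2}{n!}=E\big|\Theta(\xi/\sqrt\gamma)-1\big|^2 ,
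\]
and the right side is $O(S_4^2)$ once $4Ab\le\gamma$.
\end{IEEEproof}

As $\gamma\to0$, $K_x(\gamma)\to\kappa_x$. The coefficient in \eqref{weak} then becomes $-\kappa_x^2/24$, the one found in \cite{cs} for a fixed channel at vanishing SNR.

We now specialize to BPSK. Let $\ell(u)=\log(1+e^{-2u})$, which differs from $\Lambda(u)$ by an affine function. By symmetry,
\begin{equation}\label{delta}
\Delta=E\ell(\gamma+V)-E\ell(\gamma+G).
\end{equation}
For $\omega\ge0$ we use the abbreviations
\[
t=\omega^2,\qquad s=1+i\omega,\qquad w=\frac1{\cosh(\pi\omega/2)},\qquad g=e^{-\gamma t/2}.
\]
The Mellin formula $\log(1+y)=\frac1{2\pi i}\int_{\Re z=1/2}\frac{\pi y^z}{z\sin\pi z}\,dz$, with $y=e^{-2u}$ and $z=s/2$, gives
\begin{equation}\label{mellin}
\ell(u)=\int_0^\infty w\,\Re\frac{e^{-su}}{s}\,d\omega .
\end{equation}
Since $Ee^{-s(\gamma+G)}=e^{-\gamma/2}g$, differentiating \eqref{mellin} yields
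\begin{align}
A_4(\gamma)&\triangleq E\ell^{(4)}(\gamma+G)=e^{-\gamma/2}\int_0^\infty wg\,(1-3t)\,d\omega,\label{A4}\\
A_6(\gamma)&\triangleq-E\ell^{(6)}(\gamma+G)=e^{-\gamma/2}\int_0^\infty wg\,(10t-1-5t^2)\,d\omega .\label{A6}
\end{align}
The derivative of $e^{2\gamma/3}A_4(\gamma)$ is $\frac16e^{\gamma/6}\int_0^\infty wg(1-3t)^2d\omega>0$. By the Appendix, $A_4(1.45)<0<A_4(1.46)$. Hence \eqref{star} has a unique root $\gamma^*\in(1.45,1.46)$, and $A_4(\gamma)$ has the sign of $\gamma-\gamma^*$.

For BPSK, $\kappa_x=-2$ and $K_x=A_4$. Theorem \ref{thm:weak} therefore reads
\begin{equation}\label{weakb}
\Immse-\Isl=\frac{S_4}{12}\Big(A_4(\gamma)+O(\sqrt b)\Big).
\end{equation}

\section{The threshold for BPSK inputs}\label{sec:bpsk}

By Lemma \ref{lem:mis}, the SLC holds strictly whenever $\Delta<0$. Near $\gamma^*$ we prove this by expanding the characteristic function of $V$ to higher order. At larger SNR we use \eqref{mellin}.

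\subsection{SNR near the threshold}

\begin{lem}\label{lem:near}
Let the input be BPSK and $b>0$. Then $\Delta<0$ in each of the following cases:
\begin{enumerate}
\item $\gamma^*\le\gamma\le1.85$ and $b\le0.4$;
\item $1.85\le\gamma\le2.7$ and $v\ge1.45$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
We first show that $d(y)=e^{-y^2/2}-\cos y$ satisfies
\begin{equation}\label{dy}
|d(y)|\le\frac{y^4}{12},\qquad
\Big|d(y)-e^{-y^2/2}\Big(\frac{y^4}{12}+\frac{y^6}{45}\Big)\Big|\le\frac{y^8}{288}.
\end{equation}
If $f(0)=0$ and $y\ge0$, then $|f(y)|\le\int_0^y|f'(u)+uf(u)|\,du$. For $f=d$ we have $f'+yf=\sin y-y\cos y=\int_0^yu\sin u\,du$. This is at most $y^3/3$ in modulus, which gives the first bound.

For the function in the second bound,
\[
f'+yf=\Big(\sin y-y\cos y-\frac{y^3}3+\frac{y^5}{30}\Big)
-\frac{y^3}3\Big(e^{-y^2/2}\Big(1+\frac{2y^2}5\Big)-1+\frac{y^2}{10}\Big).
\]
The first bracket is at most $y^7/840$ in modulus. The second is at most $3y^4/40$, because the second derivative of $e^{-u/2}(1+2u/5)$ has modulus at most $3/20$ on $u\ge0$. Hence $|f(y)|\le11y^8/3360\le y^8/288$.

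Let $\phi$ be the characteristic function of $V$, and put $y_k=c_k\omega$. Telescoping gives
\[
g-\phi(\omega)=e^{-vt/2}\sum_kd(y_k)\prod_{j<k}e^{-y_j^2/2}\prod_{j>k}\cos y_j .
\]
Replacing the last product by $\prod_{j>k}e^{-y_j^2/2}$ changes it by at most $\sum_{j>k}y_j^4/12$. Together with \eqref{dy}, this yields
\begin{equation}\label{char}
\Big|g-\phi(\omega)-g\Big(\frac{S_4\omega^4}{12}+\frac{S_6\omega^6}{45}\Big)\Big|
\le\frac{S_4^2\omega^8}{288}\,e^{-vt/2}.
\end{equation}

The identity $\log\cosh u=\int_0^\infty\frac{1-\cos\omega u}{\omega\sinh(\pi\omega/2)}\,d\omega$ shows that
\[
\Delta=\int_0^\infty\frac{\cos\gamma\omega}{\omega\sinh(\pi\omega/2)}\,\big(g-\phi(\omega)\big)\,d\omega .
\]
Differentiating the identity shows that the same kernel integrates $g\omega^4$ to $-A_4$ and $g\omega^6$ to $-A_6$. Thus \eqref{char} gives
\begin{equation}
288\,\Delta\le-24A_4S_4-\frac{32}5A_6S_6+B(v)S_4^2,\qquad
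B(v)\triangleq\int_0^\infty\frac{\omega^7e^{-v\omega^2/2}}{\sinh(\pi\omega/2)}\,d\omega .
\end{equation}

Suppose $b\le\beta$. Then $S_6\le\beta S_4$ and, by the Cauchy-Schwarz inequality, $S_4^2\le\beta S_6$. Since $A_4\ge0$ for $\gamma\ge\gamma^*$,
\[
288\,\Delta\le-\beta S_6\big(F_\beta(\gamma)-B(v)\big),\qquad
F_\beta\triangleq\frac{24A_4}{\beta^2}+\frac{32A_6}{5\beta}.
\]
By \eqref{A4} and \eqref{A6}, $F_\beta(\gamma)=\int_0^\infty we^{-\gamma(1+t)/2}f_\beta(t)\,d\omega$ for a concave quadratic $f_\beta$. When $\beta<15/4$ we have $f_\beta(0)>0$, so $f_\beta$ changes sign once on $t>0$, say at $t_1$. Differentiation shows that $e^{\gamma(1+t_1)/2}F_\beta'(\gamma)$ is decreasing. Therefore $F_\beta$ attains its minimum over any interval at an endpoint.

Note that $B$ is decreasing. In case 1 take $\beta=0.4$. Then $v\ge1.05$, and the Appendix gives $F_\beta>2.3>B(1.05)$ on $[1.45,1.85]$. In case 2 take $\beta=1.25$. The Appendix gives $F_\beta>1>B(1.45)$ on $[1.85,2.7]$.
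\end{IEEEproof}

\subsection{Medium and high SNR}

With Section \ref{sec:pam} in mind, we allow more general interference. Call $V$ \emph{admissible} if it is the sum of an $\mathcal N(0,v)$ variable and an independent variable $W$ with
\begin{equation}\label{typeL}
Ee^{zW}=\prod_j(1+r_jz^2),\qquad r_j\ge0,\qquad 2\sum_jr_j=b>0 .
\end{equation}
Such variables are symmetric and belong to Newman's class of type $\mathcal L$, whose study rests on this product formula \cite{newman,hnt}. The product expansion of $\cosh$ shows that $V$ is admissible for BPSK. For any admissible $V$ we set $\gamma=b+v$ and define $\Delta$ by \eqref{delta}.

Put
\[
\Phi(z)=\sum_j\big[r_jz^2-\log(1+r_jz^2)\big],\qquad\lambda=\Phi(1)>0,
\]
so that $Ee^{zV}=e^{\gamma z^2/2-\Phi(z)}$. Writing $\Phi$ for $\Phi(s)$, we obtain from \eqref{mellin}
\begin{equation}\label{tilt}
e^{\gamma/2}E\ell(\gamma+V)=\int_0^\infty wg\,\Re\frac{e^{-\Phi}}{s}\,d\omega,\qquad
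e^{\gamma/2}\Delta=\int_0^\infty wg\,\Re\frac{e^{-\Phi}-1}{s}\,d\omega .
\end{equation}
The next lemma controls $\Phi$ through the two numbers $\lambda$ and $b$. Let $q=(1+t)(1-3t)$.

\begin{lem}\label{lem:phi}
For all $\omega\ge0$,
\begin{equation}\label{p1}
|\Phi|\le\lambda(1+t)^2\sqrt{1+t/4},\qquad\Re\Phi\ge\lambda-bt/2 .
\end{equation}
For $0\le t\le1$,
\begin{equation}\label{p2}
\Im\Phi\le\tfrac{10}3\lambda,\qquad\Re\Phi\ge\lambda(1-6t),\qquad\Re(\bar s\Phi)\ge\lambda q .
\end{equation}
For $1/3\le t\le1$,
\begin{equation}\label{p3}
\Re(\bar s\Phi)\ge-b(3t-1)/8 .
\end{equation}
\end{lem}
\begin{IEEEproof}
The second bound in \eqref{p1} restates $|Ee^{sW}|\le Ee^W$. For the others, let $n(r)$ be the number of $j$ with $r_j>r$. Then $\int_0^\infty n(r)\,dr=b/2$, and
\[
\Phi=\int_0^\infty\zeta_r\,\frac{r\,n(r)}{1+r}\,dr,\qquad
\zeta_r=\frac{(1+r)s^4}{1+rs^2},\qquad
\int_0^\infty\frac{r\,n(r)}{1+r}\,dr=\lambda .
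\]
Thus $\Phi/\lambda$ is an average of the points $\zeta_r$.

The point $(1+rs^2)/(1+r)$ lies on the line $\Re[(2-i\omega)z]=2$. Hence $\zeta_r$ lies on the circle with center $s^4(2-i\omega)/4$ and radius $(1+t)^2\sqrt{4+t}/4$, which passes through the origin. This gives the first bound in \eqref{p1}. For $t\le1$, the radius is at most $\sqrt5$ and the center has imaginary part $\omega(7-2t-t^2)/4\le1.08$. So $\Im\zeta_r\le10/3$.

Let $D_r=|1+rs^2|^2=1+2r(1-t)+r^2(1+t)^2$, which is at least $1$ for $t\le1$. Direct computation gives
\begin{align*}
D_r\,(\Re\zeta_r-1+6t)&=t^2+rt(9-12t-t^2)+5r^2t(1+t)^2,\\
D_r\,\big(\Re(\bar s\zeta_r)-q\big)&=(1+t)\big[rt(7-5t)+3r^2t(1+t)^2\big].
\end{align*}
For $t\le1$, the first line is at least $t^2(1-4r+20r^2)\ge0$ and the second is nonnegative. This proves \eqref{p2}.

Finally, for $1/3\le t\le1$ and $R=r(1+t)$,
\[
-\frac r{1+r}\Re(\bar s\zeta_r)=\frac{R(3t-1)-(1+t)R^2}{D_r}\le\frac{(3t-1)^2}{4(1+t)}\le\frac{3t-1}4 .
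\]
Integrating against $n(r)\,dr$ gives \eqref{p3}.
\end{IEEEproof}

\begin{lem}\label{lem:high}
Let $V$ be admissible.
\begin{enumerate}
\item If $2.7\le\gamma\le8$ and $v\ge1.45$, then $\Delta<0$.
\item If $\gamma\ge8$, then $\Delta\le-0.01\min(\lambda,1)\,\gamma^{-1/2}e^{-\gamma/2}$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
We bound the part $\omega\ge1$ of \eqref{tilt} first. We then dispose of large $\lambda$, and treat the remaining values by taking the phase of $e^{-\Phi}$ into account. Let
\[
\eta(z)=\frac{e^z-1}z=\int_0^1e^{\theta z}d\theta,\qquad\rho=(1+t)^{3/2}(1+t/4)^{1/2}.
\]

\emph{Step 1: the range $\omega\ge1$.}
We have $|e^{-\Phi}-1|\le|\Phi|\,\eta(-\Re\Phi)$. By \eqref{p1}, for any $\delta\ge b$,
\begin{equation}\label{tail}
T\triangleq\int_1^\infty wg\,\Re\frac{e^{-\Phi}-1}s\,d\omega
\le\lambda\int_1^\infty wg\rho\;\eta\Big(\frac{\delta t}2-\lambda\Big)d\omega .
\end{equation}
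Take $\delta=\gamma$. When $\gamma>2\lambda$ and $t\ge1$, we have $g\,\eta(\gamma t/2-\lambda)\le2e^{-\lambda}/(t(\gamma-2\lambda))$. By the Appendix, $\int_1^\infty(w\rho/t)\,d\omega<1$. Hence
\begin{equation}\label{tail2}
T\le\frac{2\lambda e^{-\lambda}}{\gamma-2\lambda}\qquad(\gamma>2\lambda).
\end{equation}

\emph{Step 2: the case $\lambda>7/6$.}
Since $w\ge e^{-\pi^2t/8}$ and $1/(1+t)\ge e^{-t}$,
\[
e^{\gamma/2}E\ell(\gamma+G)=\int_0^\infty\frac{wg}{1+t}\,d\omega\ge J\triangleq\sqrt{\frac{\pi}{2\gamma+9}} .
\]
We claim that $e^{\gamma/2}E\ell(\gamma+V)\le0.97J$.

Suppose $\gamma\le16\lambda$. The inequality $\log(1+y^2)\le0.81y$ for $y\ge0$ gives $\ell(u)\le0.81e^{-u}$. Therefore
\[
\frac{e^{\gamma/2}E\ell(\gamma+V)}J\le0.81\,e^{-\lambda}\sqrt{\frac{32\lambda+9}\pi}.
\]
The right side decreases in $\lambda$ and is below $0.97$ at $\lambda=7/6$.

Suppose instead $\gamma>16\lambda$, so that $\gamma>56/3$. By \eqref{p2}, $g|e^{-\Phi}|\le e^{-\lambda-\gamma t/8}$ for $t\le1$. Using \eqref{tail2} and $\lambda e^{-\lambda}\le1/e$,
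\[
e^{\gamma/2}E\ell(\gamma+V)\le e^{-7/6}\sqrt{\frac{2\pi}\gamma}+e^{-\gamma/2}+\frac{16}{7e\gamma}.
\]
Divided by $J$, each term decreases in $\gamma$, and their sum is below $0.87$ at $\gamma=56/3$. This proves the claim. Thus $e^{\gamma/2}\Delta\le-0.03J$, which gives both assertions when $\lambda>7/6$.

\emph{Step 3: the range $\omega\le1$ when $\lambda\le7/6$.}
Put $Q=\Im\Phi$ and $\theta=\arctan\omega\le\pi/4$. By \eqref{p2}, $Q\le35/9<5\pi/4$. It follows that
\[
\cos Q-\omega\sin Q=\frac{\cos(Q+\theta)}{\cos\theta}\le e^{-\omega Q}.
\]
Indeed, for $Q\le0$ the left side is at most $1+\omega|Q|$. For $0<Q<\pi/2-\theta$ the bound follows from concavity of $\log\cos$. For the remaining $Q$ the left side is nonpositive. Consequently,
\begin{equation}\label{phase}
\Re\frac{e^{-\Phi}-1}s\le\frac{e^{-\Re(\bar s\Phi)}-1}{1+t}.
\end{equation}

For $t\le1/3$, \eqref{p2} and $1-e^{-y}\ge ye^{-y/2}$ bound the right side by $-\lambda(1-3t)e^{-\lambda q/2}$. For $1/3\le t\le1$, write $e^y-1=y\eta(y)$ and apply \eqref{p2} and \eqref{p3}. This bounds it by $\lambda(3t-1)\eta(\delta(3t-1)/8)$ for any $\delta\ge b$. Hence
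\begin{equation}\label{master}
e^{\gamma/2}\Delta\le-\lambda\int_0^{1/\sqrt3}wg(1-3t)e^{-\lambda q/2}d\omega+\lambda N(\gamma,\delta)+T,
\end{equation}
where
\[
N(\gamma,\delta)\triangleq\int_{1/\sqrt3}^1wg\,(3t-1)\,\eta\Big(\frac{\delta(3t-1)}8\Big)d\omega .
\]
We also define $C(a)=\int_0^{1/\sqrt3}w(1-3t)e^{-at/2}d\omega$.

\emph{Step 4: assertion 1.}
Take $\delta=\gamma-1.45\in[1.25,6.55]$, so that $\delta\ge b$. We claim that $\lambda\le\delta/4$. For $\delta\ge5$ this follows from $\lambda\le7/6$. For $\delta\le5$, use $\prod_j(1+r_j)\ge1+b/2$ to get
\[
\lambda\le\delta/2-\log(1+\delta/2)\le\delta/4 .
\]
For $t\le1/3$ we have $q\le\frac43(1-3t)$, and so $ge^{-\lambda q/2}\ge e^{-1.45t/2-\delta/6}$. By \eqref{tail} and \eqref{master},
\[
e^{\gamma/2}\Delta\le-\lambda e^{-\delta/6}\big(C(1.45)-\Psi(\delta)\big),
\]
where
\begin{equation}\label{psi}
\Psi(\delta)\triangleq e^{\delta/6}\Big[N(1.45+\delta,\delta)
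+\int_1^\infty w\rho\,e^{-(1.45+\delta)t/2}\,\eta(\delta t/2)\,d\omega\Big].
\end{equation}
The function $\Psi$ is a positive mixture of exponentials in $\delta$, and is therefore convex. By the Appendix it is below $0.33$ at both ends of $[1.25,6.55]$, while $C(1.45)>0.34$. Thus $\Delta<0$.

\emph{Step 5: assertion 2.}
Take $\delta=\gamma$. Since $q\le1$, \eqref{tail2} and \eqref{master} give
\[
\frac{e^{\gamma/2}\Delta}\lambda\le-e^{-\lambda/2}C(\gamma)+N(\gamma,\gamma)+\frac{2e^{-\lambda}}{\gamma-2\lambda}.
\]
After multiplication by $\sqrt\gamma$, each term on the right is nonincreasing for $\gamma\ge8$. For the first, substitute $\omega=u/\sqrt\gamma$ and note that $w\cdot(1-3t)_+$ is nonincreasing in $\omega$. The second is a positive mixture of functions $\sqrt\gamma e^{-a\gamma}$ with $a\ge(1+t)/8\ge1/6$. The third is immediate.

By the Appendix, $C(8)>0.285$ and $N(8,8)<0.022$. Therefore
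\[
e^{\gamma/2}\Delta\le-\lambda e^{-\lambda/2}\sqrt{\frac8\gamma}\,
\Big[0.285-0.022\,e^{\lambda/2}-\frac{e^{-\lambda/2}}{4-\lambda}\Big].
\]
The bracket is concave in $\lambda$ and exceeds $0.01$ at $\lambda=0$ and at $\lambda=7/6$. Since $\sqrt8\,e^{-7/12}>1$, assertion 2 follows.
\end{IEEEproof}

\subsection{The main result}

\begin{thm}\label{thm:main}
Let the input be BPSK, and let $|H|$ be nonconstant. Then $\Iach\ge\Immse>\Isl$ if at least one of the following conditions holds:
\begin{enumerate}
\item $\DFE(1-1/\LE)\ge\gamma^*$, which is the case whenever $\LE-1\ge\gamma^*$;
\item $\DFE-1\ge\gamma^*$ and $\DFE\le1.4\,\LE$;
\item $\DFE-1\ge8$.
\end{enumerate}
Conversely, for every $a\in(0,\gamma^*)$ there is an $\varepsilon>0$ such that $\Immse<\Isl$ whenever $1<\DFE/\LE<1+\varepsilon$ and either $\LE-1=a$ or $\DFE-1=a$.
\end{thm}
\begin{IEEEproof}
By Lemma \ref{lem:mis}, the direct part follows from $\Delta<0$. For $\gamma\ge8$ this is assertion 2 of Lemma \ref{lem:high}.

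Otherwise condition 1 or 2 holds. By \eqref{bv}, this means that $\gamma\ge\gamma^*$ and that either $v\ge\gamma^*>1.45$ or $b\le0.4$. If $\gamma\le1.85$, both alternatives give $b\le0.4$, and case 1 of Lemma \ref{lem:near} applies. If $\gamma\ge1.85$, both give $v\ge1.45$. Then case 2 of Lemma \ref{lem:near} applies for $\gamma\le2.7$, and assertion 1 of Lemma \ref{lem:high} applies for $2.7\le\gamma\le8$.

For the converse, $b<\varepsilon$ and $\gamma+1=(1+b)\LE$. So $\gamma\to a$ as $\varepsilon\to0$. Since $A_4(a)<0$, the claim follows from \eqref{weakb}.
\end{IEEEproof}

The channels in the converse exist for every $a$. One may take $h=(1,h_1)$ with $h_1\ne0$ small and adjust $N_0$. Hence $\gamma^*$ cannot be replaced by a smaller constant in condition 1 or 2.

\begin{cor}
For BPSK and $a>0$, the SLC holds on every two-tap channel with $\DFE-1=a$ if and only if $a\ge\gamma^*$.
\end{cor}
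\begin{IEEEproof}
Necessity was just shown. For sufficiency, factor
\[
1+|H(\theta)|^2/N_0=\DFE\,|1+\beta e^{i\theta}|^2,\qquad-1<\beta<1 .
\]
Then $\LE=(1-\beta^2)\DFE$. Since the left side is at least one, $\DFE\ge(1-|\beta|)^{-2}$. If $|\beta|\le1/2$, then $\DFE/\LE\le4/3$ and condition 2 holds. Otherwise $\LE\ge(1+|\beta|)/(1-|\beta|)>3$ and condition 1 holds.
\end{IEEEproof}

Lemmas \ref{lem:near} and \ref{lem:high} place no restriction on the coefficients $c_k$ beyond the values of $b$ and $v$. They therefore prove the strong SLC for BPSK in the same ranges.

\section{High SNR analysis for PAM inputs}\label{sec:pam}

Let the input be uniform on $M\ge2$ equally spaced points, with zero mean and spacing $d_{\min}$.

\begin{thm}\label{thm:pam}
There is an absolute constant $\Gamma$ such that, for every $M$ and every ISI channel,
\[
\frac{d_{\min}^2}{4P_x}\,(\DFE-1)\ge\Gamma\quad\Longrightarrow\quad\Iach\ge\Immse\ge\Isl .
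\]
\end{thm}
\begin{IEEEproof}
We split $\Delta$ into a nearest-neighbor term, to which Lemma \ref{lem:high} applies, and a remainder of smaller exponential order.

Assume that $|H|$ is nonconstant, and scale the alphabet so that $d_{\min}=2$. In this proof $\gamma=(\DFE-1)/P_x\ge8$, so that $V=\gamma(z_0-x_0)$ again has variance $\gamma$. Lemma \ref{lem:mis} holds unchanged. The variable $V$ is admissible because
\[
Ee^{zx_0}=\frac{\sinh Mz}{M\sinh z}=\prod_{j\ge1,\ M\nmid j}\Big(1+\frac{M^2z^2}{\pi^2j^2}\Big).
\]
The letter $A$ denotes absolute constants, which may change from line to line.

Fix a symbol $x$. Let $a_j(y)=e^{-2j(j\gamma+y)}$ if $x-2j$ is in the alphabet, and $a_j=0$ otherwise. Up to an affine function of $y$, $\Lambda(\gamma x+y)$ equals
\[
\log\sum_ja_j=\log(1+a_1)+\log(1+a_{-1})+R_x(y),
\]
where
\[
R_x=\log\Big(1+\frac{\sum_{|j|\ge2}a_j-a_1a_{-1}}{(1+a_1)(1+a_{-1})}\Big).
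\]
Whenever $a_{\pm1}\neq0$, we have $\log(1+a_{\pm1})=\ell(\gamma\pm y)$. Averaging over $x$ gives
\begin{equation}\label{split}
\Isl-\Immse\le\frac{2(M-1)}M\big[E\ell(\gamma+V)-E\ell(\gamma+G)\big]+\max_x\big|ER_x(V)-ER_x(G)\big| .
\end{equation}

We next show that
\begin{equation}\label{R4}
|R_x^{(4)}(y)|\le Ae^{-2\gamma}\cosh y\qquad(y\in\mathbb R).
\end{equation}
Consider complex $y$ with $|\Re y|\le2\gamma+1$ and $|\Im y|\le1/2$. There $\Re a_{\pm1}\ge0$, so $|1+a_{\pm1}|\ge\max(1,|a_{\pm1}|)$. Moreover,
\[
|a_1a_{-1}|\le e^{-4\gamma},\qquad|a_{\pm j}|\le|a_{\pm1}|\,e^{-2(j-1)(\gamma-1)}\quad(j\ge2).
\]
Thus $|R_x|\le Ae^{-2\gamma}$ on this rectangle, and Cauchy's estimate gives \eqref{R4} for $|y|\le2\gamma$.

For any real $y$, the fourth derivative of $\log\sum_ja_j$ is $16$ times the fourth cumulant of the law proportional to $(a_j)$. The weight at distance $n$ from the mode of this law is at most $e^{-2\gamma n(n-1)}$ times the largest weight. The cumulant is therefore bounded by an absolute constant, and so is $\ell^{(4)}$. This gives \eqref{R4} for $|y|\ge2\gamma$.

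Now replace the terms $\xi_k=\gamma\hat\alpha_kx_k$, of variance $\sigma_k^2$, one at a time by Gaussian variables. By \eqref{typeL}, the even moments of $\xi_k$ are at most the Gaussian ones. Hence both $\xi_k$ and its replacement satisfy
\[
E[\xi^4\cosh\xi]\le\sigma_k^4(3+\gamma)^2e^{\sigma_k^2/2}.
\]
The sum $Y$ of the other noise terms is symmetric, with $E\cosh Y\le e^{(\gamma-\sigma_k^2)/2}$. Taylor's formula with integral remainder and \eqref{R4} give
\[
|ER_x(V)-ER_x(G)|\le A\gamma^2e^{-3\gamma/2}\sum_k\sigma_k^4 .
\]

The excess kurtosis of PAM is at most $-6/5$, and the fourth cumulant of $V$ is $-12\sum_jr_j^2$. Also $r-\log(1+r)\ge r^2/(2+\gamma)$ for $0\le r\le\gamma/2$, and $\lambda\le\gamma/2$. Therefore
\[
\sum_k\sigma_k^4\le10\sum_jr_j^2\le10(2+\gamma)\lambda\le A\gamma^2\min(\lambda,1).
\]
Substituting into \eqref{split} and applying Lemma \ref{lem:high},
\[
\Isl-\Immse\le\min(\lambda,1)\Big[-0.01\,\gamma^{-1/2}e^{-\gamma/2}+A\gamma^4e^{-3\gamma/2}\Big].
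\]
The bracket is negative for all $\gamma$ above an absolute constant.
\end{IEEEproof}

For PAM inputs this strengthens Theorem 2 of \cite{cs} in two ways. The inequality holds for $\Immse$ itself, and the threshold does not depend on the length or shape of the channel.

The direct part of Theorem \ref{thm:main}, and Theorem \ref{thm:pam}, carry over to QPSK and square QAM on complex channels with circular noise. The two components of $x_0$ are independent, so $I(x_0;z_0)$ is at least the sum of the two componentwise mutual informations. Each component sees a real linear combination of independent PAM symbols plus Gaussian noise, with the same ratios of signal, interference and noise power.

\section{Conclusion}\label{sec:conc}

For BPSK inputs, the low-SNR failure of the Shamai-Laroia conjecture found in \cite{cs} ends at $1.62$ dB. At or above this unbiased linear-equalizer SNR, the conjecture holds on every channel, and at each lower SNR it fails on some channel. For every PAM input it holds at high SNR, uniformly over channels.

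It remains open whether $\DFE-1\ge\gamma^*$ alone implies the conjecture for BPSK. The channels not covered by Theorem \ref{thm:main} are those with $\gamma^*\le\gamma<8$, $b>0.4$ and $v<\gamma^*$. A proof for them will have to use either the structure of the MMSE-DFE coefficients or a better bound than Lemma \ref{lem:mis}. Indeed, two equal interferers with no Gaussian noise give $\Delta\approx0.002>0$ at $\gamma=\gamma^*$.

\appendix[Numerical constants]

The table lists the integrals whose values are used in the proofs. All are one-dimensional, with smooth elementary integrands, and those over infinite ranges decay at least exponentially. They were evaluated by the trapezoidal and Simpson rules. Only the inequalities in the third column are needed.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l|l}
Quantity & Value & Bound used & Where\\ \hline
Integral in \eqref{star}, $\gamma=1.45$ & $-0.0003$ & $<0$ & Section \ref{sec:weak}\\
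Integral in \eqref{star}, $\gamma=1.46$ & $0.002$ & $>0$ & Section \ref{sec:weak}\\ \hline
$F_{0.4}(1.45)$, $F_{0.4}(1.85)$ & $2.38$, $7.20$ & $>2.3$ & Lemma \ref{lem:near}\\
$B(1.05)$ & $1.99$ & $<2.3$ & Lemma \ref{lem:near}\\
$F_{1.25}(1.85)$, $F_{1.25}(2.7)$ & $1.19$, $1.07$ & $>1$ & Lemma \ref{lem:near}\\
$B(1.45)$ & $0.90$ & $<1$ & Lemma \ref{lem:near}\\ \hline
$\int_1^\infty(w\rho/t)\,d\omega$ & $0.976$ & $<1$ & Lemma \ref{lem:high}, Step 1\\
$C(1.45)$ & $0.342$ & $>0.34$ & Lemma \ref{lem:high}, Step 4\\
$\Psi(1.25)$, $\Psi(6.55)$ & $0.322$, $0.22$ & $<0.33$ & Lemma \ref{lem:high}, Step 4\\
$C(8)$ & $0.289$ & $>0.285$ & Lemma \ref{lem:high}, Step 5\\
$N(8,8)$ & $0.0206$ & $<0.022$ & Lemma \ref{lem:high}, Step 5
\end{tabular}
\end{center}

\end{document}
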